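\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[The volume bound for toric K\"ahler-Einstein manifolds]
{A calculus proof of the volume bound for toric K\"ahler-Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Berman and Berndtsson that a toric
K\"ahler-Einstein Fano manifold of dimension $n$ has degree at most
$(n+1)^n$. It uses Stokes' theorem, a change of variables and the fact that
the integral of a function is at most the integral of its positive part.
\end{abstract}

\maketitle

Let $X$ be a \emph{Fano} manifold of dimension $n$, i.e.\ a compact complex
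manifold with positive first Chern class. Its \emph{degree} is the number
$c_1(X)^n$, which equals $(n+1)^n$ for the projective space $\PP^n$. A K\"ahler
metric on $X$ is \emph{K\"ahler-Einstein} if its Ricci form is a constant
multiple of its K\"ahler form. The purpose of this note is to give an
elementary proof of the following result of Berman and Berndtsson \cite{bb1}.

\begin{thm}\label{thm:main}
If a smooth toric Fano variety $X$ of dimension $n$ carries a
K\"ahler-Einstein metric, then
\[
c_1(X)^n\leq (n+1)^n .
\]
\end{thm}

The original proof goes through Moser-Trudinger and Brezis-Merle type
inequalities. The simplest earlier proof that we know is due to Klartag
\cite[Remark 3.2]{bb2}. It starts from the moment polytope of $X$, which has
volume $c_1(X)^n/n!$ and can be placed in the positive orthant, with barycenter
$(1,\dots,1)$ by the work of Futaki \cite{fut} and Mabuchi \cite{mab}. The bound
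then follows from Gr\"unbaum's inequality \cite{gr} for half-spaces through the
barycenter of a convex body, which in turn rests on the Brunn-Minkowski
inequality. Nill and Paffenholz \cite{np} settled the case of equality along the
same lines. The theorem also follows from Ehrhart's volume inequality, which
was recently proved in full \cite{oa}.

Fujita \cite{fuj} showed that the toric assumption can be removed, using Ding
semistability and the blow-up of a point. There are now further proofs of his
result, based on a vanishing theorem for tensors and Wronskians of sections
\cite{ds}, on slope semistability and jet filtrations \cite{lz}, and on a Green
function \cite{xz}. These arguments give more than Theorem \ref{thm:main}, but
they need considerably more machinery.

The idea of the proof below is to write the degree as $n!$ times the integral,
over the moment image $P$, of the affine function
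\[
\ell(x):=n+1-x_1-\dots-x_n
\]
instead of the constant $1$. Among all subsets of the orthant, the integral of
$\ell$ is largest on the simplex
\[
\Delta:=\{x\in[0,\infty)^n:\ \ell(x)\geq 0\},
\]
which is the moment polytope of $\PP^n$. This is the only estimate in the proof.
In comparison with Klartag's argument, the inequalities of Gr\"unbaum and
Brunn-Minkowski disappear, and even the convexity of $P$ is not used. We prove
directly the little that is needed about $P$, and we do not assume that the
K\"ahler-Einstein metric is torus invariant.

Taken separately, the ingredients are known. The identity (F) below is Futaki's
obstruction \cite{fut}, in the formulation of Futaki and Morita \cite{fm}, and
(D-H) is the toric case of the Duistermaat-Heckman formula \cite{dh}. The
estimate is an instance of the bathtub principle \cite[Theorem 1.14]{ll}: the
simplex has the least first moment among subsets of the orthant of given volume.
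That comparison underlies the counting of vanishing orders in \cite{fuj,lz} and
is explicit in \cite[Section 4]{ds}. The point of this note is that on a toric
manifold it can be applied to the moment map itself, so that sections, jets,
Riemann-Roch and stability are all unnecessary.

\subsubsection*{Generalizations}

The same estimate shows that any measurable set $P\subset[0,\infty)^n$ of finite
positive volume, with barycenter $(1,\dots,1)$, satisfies
\[
\Vol(P)=\int_P\ell\,dx\leq\int_\Delta\ell\,dx=\frac{(n+1)^n}{n!}.
\]
For convex bodies this is \cite[Theorem 1.5]{bb2}. The difference between the two
sides is the integral of $|\ell|$ over the symmetric difference of $P$ and
$\Delta$, so equality holds only if $P=\Delta$ up to a null set. Since a toric
manifold is determined by its moment polytope, one also recovers the result of
\cite{np} that only $\PP^n$ attains the bound in Theorem \ref{thm:main}.

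\subsection{Proof of the theorem}

From toric geometry we need only the standard affine chart
\cite[Section 2.1]{ful}: a smooth compact toric variety contains $\C^n$ as a
Zariski open subset on which $(\C^*)^n$ acts by coordinatewise multiplication.
In particular, $X\setminus(\C^*)^n$ has measure zero, and
$\xi:=\sum_j z_j\,\partial/\partial z_j$, which generates the diagonal subgroup,
is a holomorphic vector field on all of $X$.

Write $dd^c:=\frac{i}{2\pi}\partial\bar\partial$. A smooth volume form $\mu$ on
$X$ is given in holomorphic coordinates by $e^{-u}dV$, where $dV$ is the
Euclidean volume form, and its Ricci form $\Ric\mu:=dd^cu$ represents $c_1(X)$.
Define a smooth complex valued function $h_\mu$ on $X$ by
\begin{equation}\label{eq:h}
d(\iota_\xi\mu)=(n-h_\mu)\,\mu ,
\end{equation}
where $\iota_\xi$ is contraction with $\xi$. On $\C^n$ the left hand side is
$\sum_j\frac{\partial}{\partial z_j}(z_je^{-u})\,dV$, so there
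\begin{equation}\label{eq:hloc}
h_\mu=\xi(u).
\end{equation}

Let $\omega_0$ be the K\"ahler-Einstein metric and put $\mu_0:=\omega_0^n$. As $X$
is Fano, we may scale $\omega_0$ so that $\Ric\mu_0=\omega_0$. In Section
\ref{sub:F} we deduce from Stokes' theorem that every volume form $\mu$ then
satisfies
\[
\text{(F)}\qquad \int_X h_\mu\,(\Ric\mu)^n=n\,c_1(X)^n .
\]

We take $\mu$ to be the geometric mean of the translates of $\mu_0$ under the
compact torus $T^n$:
\[
\mu:=\exp\Big(\int_{T^n}\log\frac{\tau^*\mu_0}{\mu_0}\,d\tau\Big)\,\mu_0 ,
\]
where $d\tau$ is the Haar probability measure. If $\mu_0=e^{-u_0}dV$ on $\C^n$,
then $\mu=e^{-u}dV$ with $u=\int_{T^n}u_0\circ\tau\,d\tau$. Hence $u$ is
$T^n$-invariant and $dd^cu>0$. For such a $\mu$, a change of variables (Section
\ref{sub:DH}) shows that $h_\mu$ is real and gives a bounded open set
$P\subset(0,\infty)^n$ such that
\[
\text{(D-H)}\qquad \int_X f(h_\mu)\,(\Ric\mu)^n=n!\int_P f(x_1+\dots+x_n)\,dx
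\]
for every continuous function $f$ on $\R$.

Now $\ell$ is non-negative on $\Delta$ and negative on the rest of the orthant.
Therefore (F) and (D-H) give
\[
c_1(X)^n=\int_X(n+1-h_\mu)\,(\Ric\mu)^n
=n!\int_P\ell\,dx\leq n!\int_\Delta\ell\,dx .
\]
The last integral is the volume of the region under the graph of $\ell$, that is,
of the simplex $\{y\in[0,\infty)^{n+1}:\sum_j y_j\leq n+1\}$. This volume is
$(n+1)^{n+1}/(n+1)!=(n+1)^n/n!$, and the theorem follows. \qed

\subsection{Proof of the Futaki identity (F)}\label{sub:F}

Since $(\Ric\mu_0)^n=\mu_0$, the identity for $\mu_0$ is obtained by integrating
\eqref{eq:h} over $X$. (If $\omega_0$ is $T^n$-invariant, as it is taken to be in
\cite{bb1}, then $\mu=\mu_0$ above and nothing more is needed.)

For a general volume form $\mu=e^{-v}\mu_0$ set $\mu_t:=e^{-tv}\mu_0$ and
\[
\omega_t:=\Ric\mu_t=\omega_0+t\,dd^cv,\qquad h_t:=h_{\mu_t}=h_0+t\,\xi(v).
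\]
By \eqref{eq:hloc} we have $\iota_\xi\omega_t=\frac{i}{2\pi}\bar\partial h_t$ on
$\C^n$, and hence on $X$. The form $\partial v\wedge\omega_t^n$ vanishes for
degree reasons, and contracting it with $\xi$ gives
$\xi(v)\,\omega_t^n=\frac{ni}{2\pi}\,\partial v\wedge\bar\partial h_t\wedge\omega_t^{n-1}$.
Thus
\begin{align*}
\frac{d}{dt}\big(h_t\,\omega_t^n\big)
&=\frac{ni}{2\pi}\big(\partial v\wedge\bar\partial h_t
  +h_t\,\partial\bar\partial v\big)\wedge\omega_t^{n-1}\\
&=-\frac{ni}{2\pi}\,d\big(h_t\,\partial v\wedge\omega_t^{n-1}\big).
\end{align*}
By Stokes' theorem $\int_Xh_t\,\omega_t^n$ is independent of $t$, so (F) passes
from $\mu_0$ to $\mu_1=\mu$. \qed

\subsection{Proof of the Duistermaat-Heckman formula (D-H)}\label{sub:DH}

On $(\C^*)^n$ write $z_j=e^{p_j/2+i\theta_j}$. By invariance $u(z)=\phi(p)$ for a
smooth function $\phi$ on $\R^n$. Put
\[
x_j:=\frac{\partial\phi}{\partial p_j}=z_j\frac{\partial u}{\partial z_j},
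\]
so that $h_\mu=x_1+\dots+x_n$ by \eqref{eq:hloc}. Denoting by $(\phi_{jk})$ the
Hessian of $\phi$, we have
\begin{align*}
dd^cu&=\frac{i}{2\pi}\sum_{j,k}\phi_{jk}\,
   \frac{dz_j}{z_j}\wedge\frac{d\bar z_k}{\bar z_k},\\
(dd^cu)^n&=n!\,\det(\phi_{jk})\prod_{j=1}^n\frac{dp_j\wedge d\theta_j}{2\pi}.
\end{align*}
Since $dd^cu>0$, the Hessian is positive definite, so $p\mapsto x=\nabla\phi(p)$
is a diffeomorphism of $\R^n$ onto an open set $P$. Moreover, $x_j$ is strictly
increasing in $p_j$, and it tends to $0$ as $p_j\to-\infty$ because $u$ is smooth
across $z_j=0$. Hence $P\subset(0,\infty)^n$, and $P$ is bounded because $h_\mu$
is. Integrating out the angles $\theta_j$ and substituting
$dx=\det(\phi_{jk})\,dp$ gives (D-H). \qed

\end{document}
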